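\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\parbox{0.85\linewidth}{\em #2}\label{#1}\end{equation}}

\title{A short proof of the Dvo\v{r}\'ak--Kawarabayashi theorem on planar graphs of girth $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kawarabayashi showed that a plane graph of girth at least $5$ can be colored
from lists of size three even if some lists on the outer face have size two, provided that the
edges joining two such vertices are pairwise at distance at least three.  We give a short,
self-contained proof.  The induction precolors only one edge and has no exceptional graphs.
It also proves the theorem for correspondence coloring.
\end{abstract}

\section{Introduction}

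Our graphs are finite and have no loops or parallel edges.  Given a list $L(v)$ of colors for
each vertex $v$ of a graph, an {\em $L$-coloring} is a proper coloring that takes the color of
each vertex from its list.  A graph is {\em $k$-choosable} if it has such a coloring whenever
all lists have at least $k$ colors.  These notions go back to Vizing~\cite{vizing} and to
Erd\H{o}s, Rubin and Taylor~\cite{ert}.

Triangle-free planar graphs are $3$-colorable (Gr\"otzsch~\cite{grotzsch}), but need not be
$3$-choosable (Voigt~\cite{voigt}).  Thomassen~\cite{thom95,thomshort} proved that girth $5$
suffices for $3$-choosability, and his induction gives more.

\begin{theorem}[Thomassen]\label{thm-thom}
Suppose that each vertex of a plane graph $G$ of girth at least $5$ has a list of size two or
three.  If the vertices with lists of size two are pairwise non-adjacent and incident with the
outer face, then $G$ can be colored from these lists.
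\end{theorem}

Dvo\v{r}\'ak and Kawarabayashi~\cite[Theorem~3]{dk} allowed some of these vertices to be adjacent.

\begin{theorem}[Dvo\v{r}\'ak and Kawarabayashi]\label{thm-dk}
Let $F$ be a face of a plane graph $G$ of girth at least $5$.  Suppose that $|L(v)|\ge 2$ for
the vertices incident with $F$ and $|L(v)|=3$ for all others, and let $S=\{v:|L(v)|=2\}$.
If $G$ has no path $v_1v_2v_3$ with $v_1,v_2,v_3\in S$ and no path $v_1v_2v_3v_4v_5$ with
$v_1,v_2,v_4,v_5\in S$, then $G$ has an $L$-coloring.
\end{theorem}

They used it to prove a linear bound on the size of critical plane graphs with a precolored
face.  Postle~\cite{postle} later obtained such a bound while avoiding Theorem~\ref{thm-dk},
and the results of~\cite{dk} were also applied by Dvo\v{r}\'ak and Sereni~\cite{ds}.
The only proof of Theorem~\ref{thm-dk} known to us is the original one.  It precolors a path of
length up to four, carries two classes of exceptional graphs through the induction, and relies
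on Thomassen's description~\cite{thomsurf} of critical graphs with a short precolored cycle.

In Section~\ref{sec-proof} we prove Theorem~\ref{thm-dk} from scratch, precoloring just one
edge, as in Thomassen's proof that planar graphs are $5$-choosable~\cite{thom94}.  Longer
precolored paths normally arise when the graph is cut along a short path.  The new idea is that
the one-edge statement already says enough about them.  Given two colorings of the path that
both fail to extend to one side, we attach at most five vertices to that side so that every
coloring must use one of the two, and then apply induction.  To build these attachments we work
with correspondence coloring, introduced by Dvo\v{r}\'ak and Postle~\cite{dp} as a setting that
permits more reductions than list coloring.

Several other ingredients are borrowed.  Coloring and deleting a few outer vertices next to the
precolored path is Thomassen's method, and our choice of these vertices is close to the one
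in~\cite{dk}.  Two further devices are taken from~\cite{dk}: simulating a precolored vertex by
a list of size two, and deleting a color from one list of a separating path to protect the
graph behind it.  Our second attachment is modeled on Obstruction~D of that paper.

\section{Proof of Theorem~\ref{thm-dk}}\label{sec-proof}

A {\em correspondence assignment} gives each vertex $v$ a list $L(v)$, and each edge $uv$ a
matching, not necessarily perfect, between $L(u)$ and $L(v)$.  Matched colors {\em conflict}.
From now on, a {\em coloring} is a choice of colors from the lists with no conflict on any edge.
List coloring is the case where equal colors are matched.  The colors of any one vertex may be
renamed freely.  If $uv$ is an edge, $|L(u)|=3$ and $|L(v)|=2$, then some color of $u$
conflicts with no color of $v$; we say that it {\em avoids} $v$.

A vertex is {\em short} if its list has size two and {\em full} if its list has size three.
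A {\em domino} is an edge with both ends short.  An {\em instance} consists of a plane graph $G$
of girth at least $5$, a correspondence assignment, and a possibly empty {\em precolored path}
$P$ in the boundary of the outer face, such that
\begin{itemize}
\item[(I1)] $P$ has at most two vertices, whose lists have size one and form a coloring of $P$;
\item[(I2)] all other vertices are short or full, and all short vertices are incident with the
outer face; and
\item[(I3)] any two distinct dominoes are at distance at least three.
\end{itemize}
Here the distance between two edges is the least distance between an end of one and an end of
the other.

\begin{theorem}\label{thm-main}
Every instance has a coloring.
\end{theorem}

To deduce Theorem~\ref{thm-dk}, make $F$ the outer face, cut all longer lists down to three
colors, and let $P$ be empty.  Two distinct dominoes at distance at most two would give one of
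the forbidden paths.

We use two operations.  Let $\varphi$ be a coloring of a path $R$ in the boundary of the outer
face, and let $uv$ be an edge of $R$.  To {\em anchor $R$ at $uv$}, make $uv$ the precolored
path, with the colors given by $\varphi$.  Give every other vertex $t$ of $R$ a list consisting
of $\varphi(t)$ and one new color, and let the new color conflict with $\varphi(t')$, where $t'$
is the neighbor of $t$ on $R$ toward $uv$.  These vertices $t$ are now short, and the colorings
of the result are exactly the colorings that extend $\varphi$.

To {\em remove} a set $X$ of colored vertices, delete $X$, and delete from the list of each
uncolored vertex the colors that conflict with those on $X$.  A vertex loses at most one color
for each neighbor in $X$.  In our applications, the colored vertices outside $X$ are precolored
or anchored, so any coloring of the result combines with the colors on $X$.  Moreover, $X$ is
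connected and meets the outer face, so its neighbors end up on the outer face.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Call one instance {\em smaller} than another if it has fewer full vertices, or equally many full
vertices and fewer vertices.  Let $G$, with precolored path $P$, be a smallest instance that has
no coloring.  Every proper subgraph containing $P$ is a smaller instance, and so has a coloring.
Clearly $G$ is connected and has at least three vertices.  By precoloring further vertices if
necessary, we may assume that $P$ is an edge $p_1p_2$.

\begin{lemma}\label{lemma-basic}
The graph $G$ is $2$-connected, its outer cycle is induced, and every cycle of length at most
six bounds an inner face.
\end{lemma}
\begin{proof}
If $G$ has a cut vertex or its outer cycle has a chord, write $G=G_1\cup G_2$, where $G_1$ and
$G_2$ are proper subgraphs, $P\subseteq G_1$, and $G_1\cap G_2$ is a vertex or an edge on the
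outer face of $G_2$.  Color $G_1$, and then color $G_2$ with $G_1\cap G_2$ as its precolored
path.  This colors $G$, a contradiction.

A cycle $c_1\ldots c_k$ with $k\in\{5,6\}$ is induced.  If there are vertices inside it, color
the rest of $G$.  In the subgraph drawn in the closed disk bounded by the cycle, remove
$\{c_5,\ldots,c_k\}$ and anchor $c_1c_2c_3c_4$ at $c_2c_3$.  By the girth condition, no vertex
loses two colors and there is no domino.  Thus we have a smaller instance, and its coloring
completes a coloring of $G$.
\end{proof}

Let $C$ be the outer cycle, and call the vertices outside $V(C)$ {\em interior}.  For
$k\in\{2,3\}$, a {\em $k$-chord} is a path $R$ of length $k$ whose ends lie on $C$ and whose other
vertices are interior.  It splits $G$ into the {\em near side} $G_1$, which contains $P$, and the
{\em far side} $G_2$, with $G_1\cap G_2=R$.  By the girth condition $R$ is induced, so both sides
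are proper subgraphs.  A coloring of $R$ is {\em bad} if it does not extend to $G_2$.  Since
$G_1$ has a coloring, $R$ has a bad coloring.

\begin{lemma}\label{lemma-short}
Let $y$ be a short vertex.
\begin{itemize}
\item[(a)] Every path of length at most two from $y$ to a vertex of $C$ lies in $C$.
\item[(b)] If $w$ is an interior neighbor of $y$, then every path of length at most two from $w$
to a short vertex begins with $wy$.
\item[(c)] If $w$ is an interior neighbor of $y$ and $yy'$ is a domino, then {\rm (I3)} holds in
$G-y'$ even when $w$ is made short.
\item[(d)] If $xzwy$ is a $3$-chord and $yy'$ is a domino, then $y'$ lies in the far side.
\end{itemize}
\end{lemma}
\begin{proof}
As $C$ is induced, a counterexample to (a) is a $2$-chord $xzy$.  Anchoring a bad coloring at
$xz$ makes no new vertex short.  Hence it turns $G_2$ into a smaller instance with no coloring,
a contradiction.

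By (a), the only neighbor of $w$ on $C$ is $y$.  So a counterexample to (b) gives a $3$-chord
with both ends short.  Anchoring it at its middle edge leads to the same contradiction.

In (c), the only new domino is $wy$, by (b).  The other dominoes of $G-y'$ are at distance at
least three from $y$, and hence by (b) also from $w$.

If (d) fails, then $G_2\subseteq G-y'$.  By (c), anchoring a bad coloring at $xz$ again turns
$G_2$ into a smaller instance with no coloring.
\end{proof}

The next lemma takes the place of the analysis of longer precolored paths.

\begin{lemma}\label{lemma-key}
Let $R$ be a $2$-chord $xzw$, or a $3$-chord $xzwy$ with $y$ short.  Suppose that $R$ is disjoint
from $P$ and that the near side has a full vertex outside $R$.  Then some neighbor of $x$ belongs
to a domino of the far side.
\end{lemma}
\begin{proof}
Suppose not.  When $R$ is a $2$-chord, references to $y$ below are to be ignored.
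By Lemma~\ref{lemma-short}(a,b), the vertices $x$, $z$ and $w$ are full.  Let $v$ be the neighbor
of $x$ on the path $C\cap G_2$.  If $v$ were not short, then anchoring a bad coloring at $zw$ would
create no new domino in $G_2$, contrary to minimality.  So $v$ is short, and it lies in no domino
of $G_2$.  Write $vR$ for the path $R$ extended by the edge $vx$.  We prove three claims.

\claim{cl-ends}{All bad colorings agree on $x$.  They also agree on $y$, unless $y$ lies in a
domino of $G_2$.}

Let $u\in\{v,y\}$ lie in no domino of $G_2$, and let $u'\in\{x,w\}$ be its neighbor on $vR$.  Let
$uts$ be the subpath of $C\cap G_2$ that starts at $u$ and does not use the edge $uu'$.  It exists
because $t$ is not short and so, by the girth condition, is a full vertex outside $vR$.
If $s$ is short, choose a color $\tau$ of $t$ that avoids $s$, and a color of $u$ that does not
conflict with $\tau$.  Otherwise choose any color of $u$.  Call the chosen color of $u$ {\em safe}.

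We show that every coloring of $vR$ that gives $u$ its safe color extends to $G_2$.  Anchor it at
the edge of $xzw$ not containing $u'$.  Only $u'$ becomes newly short.  By
Lemma~\ref{lemma-short}(a,b), the only new domino is $uu'$, and the only possible path of length
at most two from $uu'$ to another short vertex is $uts$.  So if $s$ is not short, we have a smaller
instance.  If $s$ is short, also color $t$ by $\tau$ and remove it.  This causes no conflict, since
$t$ has no interior neighbor on $R$, by the girth condition and Lemma~\ref{lemma-short}(a).
For the same two reasons, the interior neighbors of $t$ lie in no domino afterwards.
Again we have a smaller instance, and so the coloring extends.

Consequently, in a bad coloring the color of $x$ conflicts with the safe color of $v$, which
determines it.  Likewise, if $y$ has a safe color, then every bad coloring gives $y$ its other
color.  This proves (\ref{cl-ends}).

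\medskip
For the next two claims, let $\varphi_1$ and $\varphi_2$ be bad colorings that differ on $z$.
Rename colors so that $L(x)=L(z)=\{1,2,3\}$, $\varphi_i(x)=3$ and $\varphi_i(z)=i$ for $i=1,2$.
We will add vertices in the outer face of $G_2$, as in Figure~\ref{fig-gadgets}, and change the
matchings on the edges of $R$.  The result will be a smaller instance, every coloring of which
agrees on $R$ with $\varphi_1$ or $\varphi_2$.  This is a contradiction, since the other edges of
$G_2$ keep their conflicts and neither $\varphi_i$ extends to $G_2$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05,
 full/.style={circle,draw,fill=white,inner sep=2.2pt},
 pre/.style={circle,draw,fill=black,inner sep=2.2pt},
 short/.style={rectangle,draw,fill=white,inner sep=3pt}]
\begin{scope}
\draw[dashed] (0,0) .. controls (0.3,-1.9) and (3.3,-1.9) .. (3.6,0);
\draw (0,0)--(3.6,0);
\draw (0,0)--(0.5,1.2)--(1.9,1.2)--(2.4,0);
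\node[pre,label=left:$x$] at (0,0) {};
\node[full,label=below:$z$] at (1.2,0) {};
\node[full,label=below:$w$] at (2.4,0) {};
\node[short,label=right:$y$] at (3.6,0) {};
\node[pre,label=above:$p$] at (0.5,1.2) {};
\node[short,label=above:$a$] at (1.9,1.2) {};
\node at (1.8,-0.95) {$G_2$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[dashed] (0,0) .. controls (0.3,-1.9) and (3.7,-1.9) .. (4,0);
\draw (0,0)--(4,0);
\draw (0,0)--(0,0.9)--(0.75,1.5)--(1.5,0.9)--(2.25,1.5)--(3,0.9)--(3,0);
\draw (1.5,0.9)--(1.5,0);
\node[full,label=left:$x$] at (0,0) {};
\node[full,label=below:$z$] at (1.5,0) {};
\node[pre,label=below:$w$] at (3,0) {};
\node[short,label=right:$y$] at (4,0) {};
\node[short,label=left:$d'$] at (0,0.9) {};
\node[short,label=above:$d$] at (0.75,1.5) {};
\node[full,label=above:$b$] at (1.5,0.9) {};
\node[short,label=above:$a$] at (2.25,1.5) {};
\node[pre,label=right:$p$] at (3,0.9) {};
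\node at (2,-0.95) {$G_2$};
\end{scope}
\end{tikzpicture}
\caption{The attachments for (\ref{cl-two}), in the case $a\ne y$, and for (\ref{cl-three}).
Black vertices are precolored, squares are short, and white circles are full.}
\label{fig-gadgets}
\end{figure}

\claim{cl-two}{The colorings $\varphi_1$ and $\varphi_2$ agree on $w$.}

Otherwise, rename so that $L(w)=\{1,2,3\}$ and $\varphi_i(w)=3-i$.  If $R$ is a $3$-chord and
$\varphi_1(y)=\varphi_2(y)$, let $a=y$.  In all other cases, let $a$ be a new vertex adjacent
to $w$.  Add a vertex $p$ adjacent to $x$ and $a$, so that $xzwap$ bounds a face.  Color the path
$xpa$, following $\varphi_1$ on the old vertices and arbitrarily on the new ones, and anchor it at
$xp$.  Let the color of $x$ conflict with color $3$ of $z$, let the color of $a$ conflict with
color $3$ of $w$, and match equal colors on $zw$.  If $y$ exists and $a\ne y$, match
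$\varphi_1(w)$ with $\varphi_2(y)$ and $\varphi_2(w)$ with $\varphi_1(y)$ on $wy$.  Every coloring
now gives $(z,w)$ the colors $(1,2)$ or $(2,1)$, and so agrees on $R$ with $\varphi_1$
or $\varphi_2$.

In $G_2$, the vertex $x$ is not adjacent to $w$.  It is at distance three from $y$, by
Lemma~\ref{lemma-short}(a) and because $vy$ is not a domino.  Hence the girth is still at
least $5$.  There is no new domino, and every new path between two dominoes passes through $x$,
which is at distance at least two from each of them.  So we have an instance.  It has fewer full
vertices than $G$, and (\ref{cl-two}) follows.

\claim{cl-three}{The path $R$ is a $3$-chord, and $\varphi_1$ and $\varphi_2$ differ on $y$.}

Otherwise, $\varphi_1$ and $\varphi_2$ differ only on $z$.  Add a path $wpabdd'x$ with five new
vertices, and the edge $bz$.  Let $L(b)=\{1,2,3\}$ and $L(d)=L(d')=\{1,2\}$.  Color $w$ and $y$ as
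in $\varphi_1$, color $p$ and $a$ arbitrarily, and anchor $ywpa$ at $wp$.  Let the color of $w$
conflict with color $3$ of $z$, let the color of $a$ conflict with color $3$ of $b$, and match
equal colors on the $5$-cycle $zbdd'x$.  In any coloring, the colors $1$ and $2$ alternate along
$zbdd'$, and so $x$ has color $3$.  Thus the coloring agrees on $R$ with $\varphi_1$ or $\varphi_2$.

The new paths between old vertices have length at least four.  The only new domino is $dd'$.
It is at distance at least three from the old ones, as these contain none of $x$, $z$ and the
neighbors of $x$.  So we have an instance.  Since $b$ is full and $w$ no longer is, it has as many
full vertices as $G_2$.  By the assumption on the near side, this is fewer than $G$ has.
This proves (\ref{cl-three}).

\medskip
If all bad colorings agree on $z$, delete their common color from $L(z)$.  This creates no domino,
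by Lemma~\ref{lemma-short}(a).  Otherwise, take $\varphi_1$ and $\varphi_2$ as above.  Every bad
coloring differs on $z$ from one of them, so all bad colorings agree on $w$ by (\ref{cl-two}).
By (\ref{cl-three}) and (\ref{cl-ends}), there is a domino $yy'$ in $G_2$.  In this case delete the
common color from $L(w)$; as $y'\notin V(G_1)$, Lemma~\ref{lemma-short}(c) gives (I3) in $G_1$.
Either way, $G_1$ becomes a smaller instance.  Its coloring is not bad on $R$, and so extends
to $G$, a contradiction.
\end{proof}

We now find a set of vertices to remove.  By symmetry, assume that $\deg(p_1)\le\deg(p_2)$, and
traverse $C$ starting with $p_1,p_2$.  No three consecutive vertices are short, so we meet a first
full vertex $b$.  Let $q$ be its predecessor, and let $Q$ be the traversed path from $p_1$ to $q$.
After $b$ come short vertices $d_1,\ldots,d_r$ with $0\le r\le 2$, then a vertex $e$ that is full
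or equal to $p_1$, and then a vertex $f$.  If $r=2$, then $q$ lies in no domino by (I3), and so
$Q$ is $p_1p_2$ or $p_1p_2q$.

Extend the coloring of $P$ greedily to $Q$.  In each case below we color and remove some
vertices, and anchor what remains of $Q$ at $P$.  (If $p_2$ is removed, the precolored path is
just $p_1$.)  The resulting graph $G'$ has no coloring, so by minimality it cannot be an instance.

\medskip\noindent{\bf Case 1: $r=0$, or $f$ is not short.}
If $r=0$, let $X=\{q\}$.  Otherwise, let $X$ consist of $d_r$ and its predecessor on $C$, and color
them greedily in this order.  This is possible since $d_r$ has at most one colored neighbor, $b$
has at most two, and $d_1$ has just one when $r=2$.  Remove $X$.

The uncolored neighbors of $X$ are full.  By the girth condition, each of them has only one
neighbor in $X$, and no two of them are adjacent.  The interior ones have no short neighbor in $G$,
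by Lemma~\ref{lemma-short}(a).  Those on $C$ are among $b$ and $e$.  Hence the only possible new
domino is $qb$, when $r=2$ and $Q=p_1p_2q$.  By Lemma~\ref{lemma-short}(a), a path of length at
most two from $qb$ to another domino would lie in $C-X$, and thus in $p_1p_2qb$.  There is no such
path, so $G'$ is an instance, a contradiction.

\medskip
From now on $r\ge 1$ and $f$ is short; in particular, $e$ is full.  Give $e$ a color that avoids
$f$, and then color $d_r,\ldots,d_1,b$ greedily.  Let $X=\{b,d_1,\ldots,d_r,e\}$, and let $N$ be the
set of interior neighbors of $X$.  Removing $X$ affects only the lists of $N$.
By Lemma~\ref{lemma-short}(a), no vertex of $N$ has a short neighbor in $G$.

A vertex of $N$ with two neighbors in $X$, or an edge of $G[N]$, forms a cycle of length five or
six with a subpath of $bd_1\ldots d_re$.  This cycle contains the edge of $C$ from $d_1$ to its
successor.  By Lemma~\ref{lemma-basic}, it bounds the unique inner face incident with that edge.
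So there is at most one such vertex or edge, and two cases remain.

\medskip\noindent{\bf Case 2: each vertex of $N$ has one neighbor in $X$, and $G[N]$ has at most one edge.}
Remove $X$, and let $H$ be a minimal subgraph of $G'$ that contains $P$ and has no coloring.  Then
$H$ is not an instance, and only (I3) can fail.  So $H$ contains a path $n'nmyy'$, where $nn'$ is
the edge of $G[N]$ and $yy'$ is a domino of $G$.  Let $x$ be the neighbor of $n$ in $X$.  Let $R$ be
the $2$-chord $xnm$ if $m\in V(C)$, and the $3$-chord $xnmy$ otherwise.  Let $G_1$ and $G_2$ be its
near and far sides.

We claim that $H\subseteq G_1$.  Otherwise $H\cap G_1$ has a coloring, by the choice of $H$.  In
$H\cap G_2$, anchor the resulting coloring of $R-x$ at $nm$.  Since $n$ is now precolored, all
dominoes are dominoes of $G$.  So we have a smaller instance, and its coloring completes a coloring
of $H$, a contradiction.

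Thus $n'$, $y$ and $y'$ lie in $G_1$.  By Lemma~\ref{lemma-short}(d), $R$ must be the $2$-chord.
The neighbor of $m$ on the path $C\cap G_1$ is then $y$, which implies $m\notin V(P)$.  Also, $n'$
is a full vertex of $G$ in $G_1-V(R)$.  Lemma~\ref{lemma-key}, applied to $mnx$, gives a domino of
$G_2$ containing a neighbor of $m$.  It is at distance at most two from $yy'$, contrary to (I3).

\medskip\noindent{\bf Case 3: $r=2$, a cycle $K=bd_1d_2ez$ bounds an inner face, and $G[N]$ has no edges.}
Recall that $Q$ is $p_1p_2$ or $p_1p_2q$.  By the girth condition, $z$ is adjacent to neither $q$
nor $p_2$.  If $z$ is adjacent to $p_1$, then $p_1p_2qbz$ is a $5$-cycle, and so bounds an inner
face.  This gives $\deg(p_2)=2<\deg(p_1)$, contrary to our assumption.  Hence $z$ has no neighbor
in $Q$.

Suppose that $z$ has a neighbor $w\notin\{b,e\}$ that lies on $C$, or is interior and adjacent to a
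short vertex $y$.  In the latter case $y\notin\{q,d_1,d_2\}$ by the girth condition.  Then $ezw$ or
$ezwy$, respectively, is a chord disjoint from $P$ with $b$, $d_1$ and $d_2$ on its near side.  By
Lemma~\ref{lemma-key}, a domino of the far side contains a neighbor of $e$.  It is at distance at
most two from $d_1d_2$, contrary to (I3).  So there is no such $w$.

In particular, the only colored neighbors of $z$ are $b$ and $e$.  Color $z$ and remove $V(K)$.
Only interior neighbors of $K$ lose colors.  Each of them has just one neighbor on $K$ by the girth
condition, and we have shown that none has a short neighbor in $G$.  If two of them were adjacent,
their neighbors on $K$ would be distinct and non-adjacent.  Since $d_1$ and $d_2$ have degree two,
these neighbors would be $b$ and $e$, giving an edge of $G[N]$.  So there is no new domino, and
$G'$ is an instance.  This final contradiction proves the theorem.
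\end{proof}

\section{Concluding remarks}

The precolored edge in Theorem~\ref{thm-main} cannot be replaced by a path of length two: take a
$5$-cycle with three consecutive vertices colored $1,2,1$, and give the other two the list
$\{1,2\}$.  The auxiliary statement used for the induction in~\cite[Theorem~6]{dk} gives
information on precolored paths of length up to four.  Our proof bypasses that statement and does
not reprove it.  The derivation of the linear bound in~\cite[Section~4]{dk} needs only its special
case, Theorem~\ref{thm-dk}, and so can be based on the present proof.

Correspondence coloring matters in the proof of (\ref{cl-two}).  There the matching on $zw$ is
changed so that exactly two prescribed pairs of colors survive, which lists alone do not in general
allow.  Correspondence versions of Thomassen's theorem on $3$-choosability and of the linear bound
are known~\cite{dp,psr}.  We are not aware of an earlier correspondence version of
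Theorem~\ref{thm-dk}.

\end{document}
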